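\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\vol}{{\rm vol}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\rd}{{\rm d}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf QED}\vspace{5mm}}

\begin{document}
\title{Stability of cycling chaos between hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a stability criterion for robust heteroclinic cycles whose nodes are chaotic hyperbolic attractors of a common unstable dimension, each lying in an invariant subspace. No skew product structure is assumed, and the connections may contain tangencies. We require only a non-degeneracy condition, which we show to be typical. The normal Lyapunov exponents of the SRB measures define a transition matrix with spectral radius $\rho$. When the transverse exponents are negative, the cycle attracts a proportion of nearby points tending to one if $\rho>1$, and retains a proportion tending to zero if $\rho<1$. This confirms, for hyperbolic nodes, the criterion predicted by Ashwin and Rucklidge. We also answer the question of connection selection for these cycles: typically there is none, and a single trajectory accumulates on all connections. The results are illustrated by a Guckenheimer--Holmes cycle coupled in both directions to a chaotic oscillator.
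\end{abstract}

\section{Introduction}\label{sec1}

Near an attracting heteroclinic cycle, trajectories linger at one invariant set after another for longer and longer times. Dellnitz et al.\ \cite{dfghm} observed numerically that these sets can be chaotic, and called the phenomenon \emph{cycling chaos}. We study it in systems
\begin{equation}\label{sys}
\dot x=F(x,y),\qquad \dot y_i=y_iG_i(x,y),\quad 1\le i\le m,
\end{equation}
where $x\in\R^d$ and $y\in\R^m$. This class contains the smooth systems that commute with the reflections $y_i\mapsto-y_i$, as well as the Kolmogorov systems of population dynamics. The hyperplanes $y_i=0$ are invariant, so a cycle persists under perturbations if each connection ends at a set that is attracting within the subspace containing that connection, see \cite{af99}.

For cycles between equilibria, stability is governed by eigenvalues. In the simplest case the cycle attracts when the product $\rho$ of the ratios of contracting to expanding rates exceeds one \cite{km95}. More generally, $\rho$ is the leading eigenvalue of a transition matrix \cite{cr,gc19,op12}. A chaotic node has a different set of rates for each of its invariant measures. Criteria that involve all these measures \cite{gh03,sch00} are inconclusive when some of them favour attraction and others repulsion. For a single chaotic set in an invariant subspace, attraction in the sense of Milnor is known to be governed by the natural measure under suitable hypotheses \cite{ayyk,abs96}.

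The same has long been expected for cycles. Ashwin \cite{a97} analysed the loss of stability at a resonance of Lyapunov exponents in skew products, where the chaotic variable does not feel the cycling. Ashwin and Rucklidge \cite{ar98} predicted the threshold from the natural measure in a model without this structure, and further numerical studies followed \cite{afrs,ars02}. Ashwin, Field, Rucklidge and Sturman \cite{afrs} raised a second problem, that of \emph{connection selection}: a chaotic node emits a continuum of connections, and one asks which of them are seen by typical attracted trajectories. For equilibria a few connections may be preferred to all others \cite{ac98}. To our knowledge neither problem has been solved for chaotic nodes without a skew product structure.

The difficulty is that a trajectory arrives at a node in a state prepared by the previous node, exponentially close to a set of measure zero. It is therefore not enough to know that Lebesgue almost every point near the node is typical. Moreover, a connection can fold unstable directions onto stable ones, so that the cycle as a whole need not have an invariant cone field. Large deviation estimates for partially hyperbolic attractors \cite{cyz} then do not apply.

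We solve both problems for cycles whose nodes are hyperbolic attractors of a common unstable dimension $k\ge1$. Our results are (i) a stability criterion in terms of the SRB measures (Theorems \ref{th-fas} and \ref{th-crit}), and (ii) a proof that typical attracted trajectories accumulate on the entire cycle (Theorem \ref{th-sel}). Both assume that the connections are non-degenerate. This condition allows tangencies, and holds for almost every member of a finite-parameter family through any given system (Theorem \ref{th-gen}). In the proofs we follow $k$-dimensional discs around the cycle in logarithmic coordinates. At each passage, all but an exponentially small part of a disc behaves as the transition matrix predicts and recovers from the folds. The tools are adapted from the hyperbolic times of \cite{abv}, the large deviation bounds of \cite{y90} and the many-point transversality arguments of \cite{ts05}.

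Section \ref{sec2} contains definitions and the facts on hyperbolic flows that we use. In section \ref{sec3} we study the geometry of discs near the cycle and prove that non-degeneracy is typical. Stability is treated in section \ref{sec4} and connection selection in section \ref{sec5}. We give an example in section \ref{sec6} and discuss the limits of the results in section \ref{sec7}.

\section{Background}\label{sec2}

\subsection{Cycles, transition matrices and basins}

We assume that $F$ and $G$ are $C^\infty$. Our statements concern a bounded part of the phase space, so we may take them to have compact support. Let $n=d+m$, let $\Phi_t$ be the flow, and restrict it to $Q=\R^d\times[0,\infty)^m$. For $I\subset\{1,\ldots,m\}$ the \emph{face} $Q_I$ consists of the points $z=(x,y)\in Q$ with $y_i=0$ exactly for $i\in I$.

For $j\in\Z/p\Z$ consider index sets $I_j$ and indices $e_j\in I_j$. Put $J_j=I_j\setminus\{e_j\}$ and suppose that $e_j\in J_{j-1}\subset I_j$. We write $L_j=Q_{I_j}$ and $P_j=Q_{J_j}$. At the $j$-th node, the index $e_j$ is called \emph{expanding}, those in $I_j\setminus J_{j-1}$ \emph{contracting}, and those in $J_{j-1}\setminus\{e_j\}$ \emph{transverse}.

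\begin{definition}\label{def-cycle}
Let $\Lambda_j\subset L_j$ be pairwise disjoint compact invariant sets. Denote by $W_j$ the set of points of $P_j$ that converge to $\Lambda_j$ as $t\to-\infty$, and by $S_j$ the set of points of $P_j$ that converge to $\Lambda_{j+1}$ as $t\to\infty$. We call $X=\bigcup_j(\Lambda_j\cup W_j)$ a \emph{cycle of hyperbolic attractors} if for all $j$:
\begin{itemize}
\item[(H1)] For the flow in $L_j$, the set $\Lambda_j$ is a transitive, uniformly hyperbolic attractor without equilibria. Its strong unstable dimension $k\ge1$ does not depend on $j$.
\item[(H2)] For every invariant probability measure on $\Lambda_j$, the mean of $G_{e_j}$ is positive and the means of $G_i$ for contracting $i$ are negative.
\item[(H3)] $W_j\subset S_j$.
\end{itemize}
\end{definition}

Thus $\Lambda_{j+1}$ is an attractor in $\overline{P_j}$. The conditions persist under $C^1$-small changes of $F$ and $G$. Throughout the paper $X$ is such a cycle, and the trajectories in $W_j$ are its \emph{connections}.

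Let $\mu_j$ be the SRB measure of $\Lambda_j$ in $L_j$. Its normal Lyapunov exponents are
$$\lambda_{ji}=\int G_i\,\rd\mu_j,\qquad i\in I_j.$$
For $z\in Q$ put $s(z)=(-\log y_1,\ldots,-\log y_m)$. As for equilibria \cite{gc19,op12}, the $m\times m$ \emph{transition matrices} are given by
\begin{equation}\label{mat}
(M_js)_i=\begin{cases}s_i-\lambda_{ji}s_{e_j}/\lambda_{je_j},& i\in J_j,\\ 0,& i\notin J_j,\end{cases}
\qquad M=M_p\cdots M_1.
\end{equation}
We denote the spectral radius of $M$ by $\rho$.

Let $\ell$ be Lebesgue measure. The \emph{basin} $\cB(X)$ is the set of $z\in Q$ with $\dist(\Phi_tz,X)\to0$ as $t\to\infty$. The \emph{$\delta$-basin} $\cB_\delta(X)$ consists of those $z\in\cB(X)$ for which $\dist(\Phi_tz,X)<\delta$ for all $t\ge0$.

\begin{definition}[\cite{mil85,op12}]
The cycle $X$ is \emph{fragmentarily asymptotically stable (f.a.s.)} if all its $\delta$-basins have positive measure. It is a \emph{Milnor attractor} if $\ell(\cB(X))>0$ and no proper closed subset has the same basin up to a null set. It is a \emph{minimal} one if every proper closed subset has a null basin.
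\end{definition}

Since $\cB(X)=\bigcup_{t\ge0}\Phi_{-t}\cB_\delta(X)$, the cycle is f.a.s.\ if and only if $\ell(\cB(X))>0$.

\subsection{Hyperbolic flows}

We use three standard facts. Here and below $C$ and $c$ denote positive constants, large and small respectively, whose values may change from line to line.
\begin{itemize}
\item[(F1)] On a hyperbolic attractor, minus the logarithm of the unstable Jacobian has topological pressure zero, and the SRB measure is its only equilibrium state \cite{br75}. The entropy is upper semicontinuous in the measure.
\item[(F2)] Let $U'$ be a neighbourhood of a locally maximal hyperbolic set. There is a neighbourhood $U$ such that a point whose backward orbit stays in $U$ for time $N$ lies within $Ce^{-cN}$ of a point whose whole backward orbit stays in $U'$. (Shadow the segment by an orbit in the set, and apply the unstable manifold theorem along that orbit \cite{kh}.)
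\item[(F3)] If the periods of the closed orbits of a hyperbolic attractor generate a dense subgroup of $\R$, then the flow on it is topologically mixing \cite{bo72}. In that case, for each $\eta>0$ there is $T_0$ such that the time-$T$ image of every strong unstable disc of radius $\eta$ is $\eta$-dense for all $T\ge T_0$.
\end{itemize}

\section{Unstable discs}\label{sec3}

\subsection{Logarithmic coordinates and plaques}\label{sec31}

The group $\R^n$ acts on $Q$ by
$$z\oplus v=(x+v^x,\,y_1e^{v_1},\ldots,y_me^{v_m}),\qquad v=(v^x,v_1,\ldots,v_m).$$
Its orbits are the faces, and the stabiliser of a point of $Q_I$ is the coordinate subspace $\R^I$. Each face thereby inherits a flat \emph{logarithmic metric} $\rd_{\log}$. The Euclidean distance in $Q$ is written $|z-z'|$. With $V=(F,G)$ put
$$h^t_z(v)=v+\int_0^t\big[V(\Phi_u(z\oplus v))-V(\Phi_uz)\big]\,\rd u,\qquad A^t(z)=Dh_z^t(0).$$
Then $\Phi_t(z\oplus v)=\Phi_tz\oplus h^t_z(v)$. In the interior $Q_\varnothing$, the matrix $A^t$ is the derivative of the flow in the coordinates $(x,\log y)$. The cocycle $h^t_z$ is smooth up to the boundary of $Q$, and for $|t|\le1$ its derivatives in $v$ are uniformly bounded. We write $A=A^1$.

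Over $\Lambda_j$ the matrices $A^t$ fix $\R^{I_j}$ pointwise, and on the quotient they induce the derivative of the flow in $L_j$. This gives a continuous invariant splitting $\R^n=E^u\oplus E^{cs}$. The $k$-plane $E^u$ is obtained by giving each unstable vector $v$ the components $\int_{-\infty}^0DG_i\,D\Phi_uv\,\rd u$, $i\in I_j$, and it is expanded exponentially. The space $E^{cs}$ is spanned by $\R^{I_j}$, the vector $V$ and the stable vectors. On it $A^t$ is bounded for $t\ge0$.

Let $\bar z\in L_j$ be the point obtained from $z$ near $\Lambda_j$ by setting $y_i=0$ for $i\in I_j$. For expanding and contracting $i$ put
$$\hat y_i=y_i\exp\int_0^T(1-u/T)\,G_i(\Phi_u\bar z)\,\rd u,$$
and for transverse $i$ put $\hat y_i=y_i$. Over $\Lambda_j$ the growth rate of $\hat y_i$ in the former case is the mean of $G_i$ over time $T$. By (H2) we can fix $T$ so large that near $\Lambda_j$ the function $\hat y_{e_j}$ increases, and the contracting $\hat y_i$ decrease, at uniform exponential rates.

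Multiplying the vector field by a large constant changes neither $M_j$, nor the splitting, nor the bound on $E^{cs}$. After doing so, choose near each node a smooth splitting $\hat E^u\oplus\hat E^{cs}$ that is close to the invariant one and has $\hat E^{cs}\supset\R^{I_j}$. The \emph{slope} of a vector is $|v^{cs}|/|v^u|$, and that of a $k$-plane is the largest slope of its vectors. Slopes at most $1$ are called \emph{horizontal}. We can then assume that there are $\nu\ge2$ and small disjoint compact neighbourhoods $U_j'$ of the nodes, on and near which:
\begin{itemize}
\item[(A1)] $A$ is close to a block diagonal matrix whose $cs$-block has norm at most $\nu/4$;
\item[(A2)] $A$ expands horizontal vectors by at least $\nu^3$, maps them to vectors of slope at most $1/4$, and has norm at most $\nu$ on the quotient by any horizontal $k$-plane;
\item[(A3)] $\Phi_1$ multiplies $\hat y_{e_j}$ by at least $\nu^2$ and each contracting $\hat y_i$ by at most $1/2$.
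\end{itemize}
From now on orbits are sampled at integer times unless stated otherwise. Let $W_j^\loc$ be the set of points of $W_j$ whose backward orbit lies in $U_j'$.

\begin{lemma}\label{lem-plaque}
There is $r_0>0$ such that the following holds for small $\varepsilon$.
\begin{itemize}
\item[(i)] Each $w\in W_j^\loc$ has a \emph{plaque} $\cP(w)\subset\R^n$. It is a graph through $0$ over the $r_0$-ball of $\hat E^u(w)$, with horizontal tangent planes and uniformly bounded curvature, and $h_w^{-1}$ contracts it into $\cP(\Phi_{-1}w)$. It contains every $v$ with $\sup_{i\ge0}\nu^i|h_w^{-i}(v)|\le c$.
\item[(ii)] Suppose that $|\Phi_{-i}z-\Phi_{-i}w|\le\varepsilon$ for $0\le i\le N$. Take a $1$-Lipschitz graph through $0$ over the $r_0$-ball at $\Phi_{-N}z$ and push it forward $N$ times, cutting it to size $r_0$ each time. The result is within $C(\varepsilon+2^{-N})$ of $\cP(w)$. The plaques depend H\"older continuously on $w$ in the $C^1$ topology.
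\item[(iii)] Let $z_i\in U_j'\cap P_j$, $i\ge0$, satisfy $\rd_{\log}(\Phi_1z_{i+1},z_i)\le\varepsilon\nu^{-2i}$. Then there is $q\in P_j$ with $\rd_{\log}(\Phi_{-i}q,z_i)\le C\varepsilon\nu^{-i}$ for all $i$. The $\hat E^u$-component of the displacement from $z_0$ to $q$ can be given any value of size $O(\varepsilon)$. It determines $q$, which depends continuously on this value and on the sequence, for pointwise convergence.
\end{itemize}
\end{lemma}

\proof
This is the Hadamard--Perron theorem for the maps $h_z^1$, see \cite[Theorem 6.2.8]{kh} and \cite{hps}; we indicate how each part follows. Use the splittings along the orbit of $w$. By (A1) and (A2), the graph transform contracts the distance $\sup|g(v)-g'(v)|/|v|$ between $1$-Lipschitz graphs through $0$ by a factor $1/2$. It depends in a Lipschitz way on the map in the $C^1$ norm. This gives the plaques and the estimate in (ii). Their curvature is bounded by the first recursion in \eqref{rec} below.

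The backward orbits of $w$ and $w'$ stay $|w-w'|^{1/2}$-close for $c\log(1/|w-w'|)$ steps. Hence the plaques are H\"older continuous in $C^0$, and by interpolation with the curvature bound also in $C^1$.

For (iii), work modulo $\R^{J_j}$. Write the equation for the displacements $v_i$ from $z_i$, and solve it for $v_i^{cs}$ and $v_{i+1}^u$ with $v_0^u$ prescribed. By (A1) and (A2) the resulting operator is a contraction on a small ball for the norm $\sup\nu^i|v_i|$. It preserves the sequences with $\nu^iv_i\to0$, and at each such sequence it depends continuously on the data. So does its fixed point. The same uniqueness argument in $\R^n$ gives the last claim in (i).
\qed

We also need smaller neighbourhoods with a single exit. Let $O_j$ be a small open neighbourhood of $\Lambda_j$ in $L_j$ with $\Phi_1\overline{O_j}\subset O_j$. For small $a_0>0$ put
$$U_j=\{z\in Q~:~\bar z\in O_j,\ \hat y_i<a_0\hbox{ for all }i\in I_j\}.$$
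By (H1) and (H2), $\Lambda_j$ is a locally maximal hyperbolic set for the flow in the subspace $\{y_i=0,\ i\in J_j\}$. We take $U_j$ so small that (F2), applied in this subspace with $U'=U_j'$, holds on a neighbourhood of $\overline{U_j}$. Finally we fix a radius $r>0$ that is small compared with all these choices. Then:
\begin{itemize}
\item[(U1)] If $z\in U_j$, $|v|\le5r$ and the transverse $s_i(z)$ are large, then $\Phi_1(z\oplus v)$ satisfies all the conditions defining $U_j$, except possibly $\hat y_{e_j}<a_0$.
\item[(U2)] For every $\eta>0$ there is $N$ with the following property. On an orbit segment in $U_j$ along which the transverse $s_i$ are at least $N$, all but the first $N$ points are $\eta$-close to $X$, and all but the first and last $N$ points are $\eta$-close to $\Lambda_j$.
\end{itemize}
Property (U1) follows from (A3) and the choice of $O_j$. Property (U2) follows by compactness: by (A3), a backward orbit in $\overline{U_j}$ with vanishing transverse coordinates lies in $\Lambda_j\cup W_j$, and a complete one lies in $\Lambda_j$.

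\subsection{Non-degenerate connections}\label{sec32}

For $v\in\cP(w)$ the point $w\oplus v$ lies in $W_j$. The tangent planes of the plaques define a continuous invariant field of $k$-planes $E^u$ on $W_j$.

For $z\in S_j$ let $E^{cs}(z)$ be the space of vectors $v$ with $|A^t(z)v|=O(\nu^t)$. By (A1) and (A2) it has codimension $k$, and it contains $V(z)$ and $\R^{J_j}$. On a compact subset of $S_j$ the bound is uniform, and $E^{cs}$ has a complement whose images become horizontal after a bounded time and then grow at least like $\nu^{3t}$. For a unit vector $v\in E^{cs}(z')$ it follows that
$$c\nu^{3t}\dist(v,E^{cs}(z))-C\nu^t\le|A^t(z)v|\le C\nu^t+C^t|z-z'|.$$
Choosing $t$ with $C^t\approx1/|z-z'|$ shows that $E^{cs}$ is H\"older continuous.

For $w\in W_j$ let $\alpha(w)$ be the modulus of the determinant of the orthogonal projection $E^u(w)\to E^{cs}(w)^\perp$. It vanishes exactly where an unstable direction coming from $\Lambda_j$ is tangent to a weak stable manifold of $\Lambda_{j+1}$. A unit vector of $E^u(w)$ is at distance at least $\alpha(w)$ from $E^{cs}(w)$. Decomposing it along $E^{cs}$ and the complement, we find for $w$ in a compact subset of $W_j$ and all large $l$ that
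\begin{equation}\label{recover}
\alpha(w)\ge\nu^{-l}\quad\Longrightarrow\quad A^l(w)E^u(w)\hbox{ has slope at most }1/3.
\end{equation}

\begin{definition}\label{def-nd}
The connections of $X$ are \emph{transversal} if $\alpha>0$ on every $W_j$. They are \emph{non-degenerate} if for every $j$ and every compact $K\subset W_j^\loc$ there are $C,\kappa>0$ such that
$$\vol\{v\in\cP(w)~:~\alpha(w\oplus v)<\eta\}\le C\eta^\kappa\quad\hbox{for all }w\in K,\ \eta>0.$$
\end{definition}

Over bounded times the flow changes $\alpha$ and volumes by bounded factors. Hence the definition does not depend on the choice of $U_j'$ and $r_0$, and it suffices to check it for small plaques at the points of one compact set that meets every connection. Transversality implies non-degeneracy and is an open condition, but it is not dense, see section \ref{sec6}.

\begin{theorem}\label{th-gen}
A system \eqref{sys} with a cycle of hyperbolic attractors is the member $a=0$ of a smooth family of such systems, with $a$ in a finite-dimensional ball, whose connections are non-degenerate for Lebesgue almost every $a$. The family is constant near the nodes. If the system commutes with the reflections $y_i\mapsto-y_i$, then so does the family.
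\end{theorem}

\proof
We use a separate group of parameters for each $j$. For small $a_1>0$ the set $H=P_j\cap\{\hat y_{e_j}=a_1\}$ is a cross section near $\Lambda_j$, and $\bar z$ provides Euclidean coordinates on it. We may assume that $\hat y_{e_j}$ is much smaller than $a_1$ on $U_j'$. The connections first meet $H$ in a compact set $Y$. They do not return to $Y$, because $\hat y_{e_j}<a_1$ on the backward orbits of its points. So $Y$ has a neighbourhood $H'\subset H\cap S_j$ to which no orbit starting in $H'$ returns, and a short flow box over $H'$ stays away from the nodes and the other $W_i$.

Let $a$ range over a small ball of polynomial vector fields on $H$ of degree less than $2N$, where $N$ is chosen below. Put $\psi_a={\rm id}+\chi a$, where $\chi$ is supported in $H'$ and equals $1$ near $Y$. By suspending an isotopy, change the vector field in the flow box so that the passage through the box is composed with $\psi_a$. Extend this change off $P_j$ by a cutoff that is even in the $y_i$, $i\in J_j$, and by reflections if required. The resulting systems have the form \eqref{sys} and satisfy (H1)--(H3). The plaques do not change.

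Project small plaques to $H$ along the flow. Since $E^u$ is complementary to a space containing $V$ and $\R^{J_j}$, we obtain uniformly bi-Lipschitz $C^1$ maps $g_w$ from the unit ball $B\subset\R^k$ to $Y$. Here $w$ ranges over finitely many compact sets, on each of which $g_w$ is H\"older continuous in $w$. For $\xi\in H'$ let $\pi(\xi)$ be the orthogonal projection of $T_\xi H$ whose kernel is the trace of $E^{cs}(\xi)/\R^{J_j}$ for the unperturbed system. It has rank $k$. Up to bounded factors, the function $\alpha$ of the perturbed system is
$$\Delta(a,w,u)=\big|\det\big[\pi(\psi_a(\xi))\,D\psi_a(\xi)\,Dg_w(u)\big]\big|,\qquad\xi=g_w(u).$$
This is H\"older continuous in $w$, with an exponent independent of $N$. Thus there is an integer $N_1$, independent of $N$, such that for small $\eta$ a set of $\eta^{-N_1}$ values of $w$ approximates all the functions $\Delta(\cdot,w,\cdot)$ to within $\eta$.

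Fix one of these values, and choose $a$ at random. Consider $N$ points $u_i\in B$ with mutual distances at least $d_0$, and put $\xi_i=g_w(u_i)$. The polynomials $\prod_{i'\ne i}|\xi-\xi_{i'}|^2$, multiplied by affine maps, interpolate arbitrary $1$-jets at the $\xi_i$. Hence the linear map from $a$ to these jets has a right inverse of norm at most $Cd_0^{-2N}$. The jets therefore have a joint density at most $Cd_0^{-N_2}$, where $N_2$ depends on $N$.

For a given value $\psi_a(\xi_i)$, the matrices $D\psi_a(\xi_i)$ with $\Delta<2\eta$ form a set of measure at most $C\eta^{1/k}$. Indeed, the $k\times k$ matrix in the definition of $\Delta$ depends on $D\psi_a(\xi_i)$ through a uniformly surjective linear map, and it must lie within $C\eta^{1/k}$ of the singular matrices. By Fubini's theorem,
\begin{equation}\label{many}
{\rm Prob}\{\Delta(a,w,u_i)<2\eta\hbox{ for all }i\}\le Cd_0^{-N_2}\eta^{N/k}.
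\end{equation}

Take $d_0=c\eta^{\kappa/k}$. If $\{u:\Delta<2\eta\}$ has volume at least $\eta^\kappa$, then the $d_0$-separated $N$-tuples of its points have measure at least $(\eta^\kappa/2)^N$ in $B^N$. Integrating \eqref{many}, we see that this event has probability at most
$$C\eta^{N/k-\kappa(N+N_2/k)}.$$
Choose $N=k(N_1+2)$, and then $\kappa$ so small that the exponent is at least $N_1+1$. Sum over the $\eta^{-N_1}$ values of $w$ and apply the Borel--Cantelli lemma along $\eta=2^{-l}$. For almost every $a$ we obtain $\vol\{u:\Delta(a,w,u)<\eta\}\le C\eta^\kappa$ for all $w$ and $\eta$.
\qed

\subsection{Good times}\label{sec33}

Let $D\subset Q_\varnothing$ be an open $k$-disc that is flat in logarithmic coordinates, and let $\vol$ denote (outer) volume on it. For an integer $t\ge0$ let $|\cdot|_t$ be the logarithmic metric pulled back to $D$ by $\Phi_t$. Denote its volume density by $\cJ_t$ and its closed balls by $B_t(z,\cdot)$. When the point $z$ is understood we write $s(t)=s(\Phi_tz)$.

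Let $b_t$ be the norm of the second fundamental form of $\Phi_tD$, and let $b_t'=|\rd\log\cJ_t|_t$. At a point of $U_j'$ where the tangent plane of $\Phi_tD$ is horizontal, (A2) and the chain rule give
\begin{equation}\label{rec}
b_{t+1}\le b_t/2+C_0,\qquad b'_{t+1}\le b_t'/2+C_0(1+b_t),\qquad|\cdot|_{t+1}\ge2|\cdot|_t.
\end{equation}
Put $C_1=4C_0$ and $C_2=4C_0(1+C_1)$. We may assume that $rC_1$ is small. The next notion is a variant of the hyperbolic times of \cite{abv}.

\begin{definition}
The time $t$ is \emph{good} for $z\in D$ at $\Lambda_j$ if $\Phi_tz\in U_j$, the ball $B_t(z,5r)$ is compact, and on this ball
\begin{itemize}
\item[(a)] the tangent planes of $\Phi_tD$ are horizontal;
\item[(b)] $b_t\le C_1$ and $b_t'\le C_2$;
\item[(c)] $|\cdot|_t\ge|\cdot|_{t'}$ for all integers $0\le t'\le t$.
\end{itemize}
Its \emph{depth} is $\min\{s_i(t):i\in J_{j-1}\}$. A sequence of consecutive good times at one node is a \emph{run}.
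\end{definition}

At a good time the image of the ball is an almost flat disc in $U_j'$. Proportions of volume in the ball and in its image agree up to a bounded factor, and $\vol B_t(z,3r)\le C\vol B_t(z,r)$. Horizontal vectors make a definite angle with $\R^{I_j}$, so distances in the image are comparable to Euclidean distances in $Q$.

\begin{lemma}\label{lem-good}
There is an integer $b$ such that the following holds whenever $t$ is good for $z$.
\begin{itemize}
\item[(i)] If $t$ is good at $\Lambda_j$, $z'\in B_t(z,2r)$ and $\Phi_{t+1}z'\in U_j$, then $t+1$ is good for $z'$.
\item[(ii)] Let $l\ge1$. Suppose that the orbit of $z$ lies in some $U_{j'}$ from time $t+l$ to time $t+bl$, and that the tangent plane of $\Phi_{t+l}D$ at $\Phi_{t+l}z$ has slope at most $1/2$. Then $t+bl$ is good for $z$ at $\Lambda_{j'}$.
\item[(iii)] If $z$ has had a run of length $N$ by time $t$, then $B_t(z,5r)$ has diameter at most $C2^{-N}$ in $D$.
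\end{itemize}
\end{lemma}

\proof
Lengths on $B_t(z,5r)$ at least double in the next step. Hence $B_{t+1}(z',5r)\subset B_t(z,5r)$, and (i) follows from (A2) and \eqref{rec}. The same doubling, combined with (c), gives (iii).

For (ii), use the uniform bounds on the derivatives of $h^{\pm1}$. On $B_t(z,5r)$ they give $b_{t+l},b'_{t+l}\le e^{Cl}$, and $|\cdot|_{t+l}\ge e^{-Cl}|\cdot|_{t'}$ for all $t'\le t+l$. So for some $C'$ the ball $B_{t+l}(z,e^{-C'l})$ lies in $B_t(z,5r)$ and its image has horizontal tangent planes. Each further step in $U_{j'}$ doubles the radius of the ball with these two properties, until it reaches $5r$. By \eqref{rec}, conditions (b) and (c) are also restored after $O(l)$ steps.
\qed

\begin{lemma}\label{lem-cover}
Let $Z\subset D$ and $\varepsilon>0$.
\begin{itemize}
\item[(i)] Let $t_0$ be good for $z_0$ and $Z\subset B_{t_0}(z_0,2r)$. Suppose that each $z\in Z$ has a good time $t\ge t_0$ such that $Z$ occupies a proportion at most $\varepsilon$ of $B_t(z,2r)$. Then $Z$ occupies a proportion at most $C\varepsilon$ of $B_{t_0}(z_0,2r)$.
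\item[(ii)] Suppose that each $z\in Z$ has good times with arbitrarily small balls $B_t(z,r)$, of which $Z$ occupies a proportion at most $1-\varepsilon$. Then $\vol Z=0$.
\end{itemize}
\end{lemma}

\proof
Choose one such time for each $z\in Z$. Proceeding in order of increasing time, select a maximal disjoint family among the balls $B_t(z,r)$. Any other ball $B_{t'}(z',r)$ meets a selected ball $B_t(z,r)$ with $t\le t'$. By (c) for $z'$, we then have $z'\in B_t(z,2r)$. So the doubles of the selected balls cover $Z$.

In (i) the selected balls lie in $B_{t_0}(z_0,3r)$, again by (c), and the claim follows by summation. In (ii) take all balls inside an open set $O\supset Z$. The selected ones have total volume at least $c\,\vol Z$, so $\vol Z\le\vol O-c\varepsilon\,\vol Z$. Since $\vol O$ can be arbitrarily close to $\vol Z$, this volume is zero.
\qed

The next lemma is a large deviation bound along discs, proved by the method of \cite{y90}.

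\begin{lemma}\label{lem-ld}
For every $\theta>0$ there are $N,C,c$ with the following property. Let $t$ be good for $z$ at $\Lambda_j$, let $T\ge1$ and $i\in I_j$. Consider the points of $B_t(z,2r)$ whose orbits lie in $U_j$, with all transverse coordinates of $s$ at least $N$, at the times $t+1,\ldots,t+T$. Those of them for which
$$|s_i(t+T)-s_i(t)+\lambda_{ji}T|\ge\theta T$$
occupy a proportion at most $Ce^{-cT}$ of the ball.
\end{lemma}

\proof
Let $\psi=\pm(\int_0^1G_i\circ\Phi_u\,\rd u-\lambda_{ji})$. For each sign we must estimate the set on which the sum of $\psi$ over $T$ steps is at least $\theta T$. Let $\varphi=-\log|\det A|_{E^u}|$ on $\Lambda_j$, extended continuously to $U_j'$. On $\Lambda_j$ it is cohomologous to minus the logarithm of the unstable Jacobian of $\Phi_1$.

For small $q>0$ the function $g=\varphi+q(\psi-\theta)$ has negative pressure on $\Lambda_j$. Otherwise its equilibrium states would give $\psi$ a mean of at least $\theta$, while by (F1) they converge as $q\to0$ to $\mu_j$, for which the mean is zero. Call this pressure $-5c_1$.

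Fix $\eta>0$, much smaller than $r$, such that $\varphi$ and $q\psi$ vary by less than $c_1$ over distances $\eta$. For some large $N_0$ there is an $(N_0,\eta/2)$-spanning subset of $\Lambda_j$ over which the sum of $\exp\sum_{u<N_0}g\circ\Phi_u$ is at most $e^{-4c_1N_0}$. By (U2), if $N$ is large, each orbit segment in question is as close to $\Lambda_j$ as we wish, apart from its first and last $N$ points. Cut this middle part into blocks of length $N_0$, and label each block by a spanning orbit that follows it within $\eta$. Label the boundedly many remaining points by points of a fixed $\eta$-net. Thus every segment is $\eta$-close to a sequence of labels $(w_u)$, and the sum of $\exp\sum_ug(w_u)$ over all such sequences is at most $Ce^{-4c_1T}$.

By Lemma \ref{lem-good}(i) the times $t+1,\ldots,t+T$ are good for the points in question. Two points with the same labels are at $|\cdot|_{t+u}$-distance at most $C\eta$ for all $u\le T$. This follows by induction: after one more step their distance is less than $r$, so they lie in one good ball, where it is comparable to the Euclidean distance. Hence the set of points with given labels has an image of volume at most $C$ at time $t+T$.

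In the middle part the tangent planes are close to $E^u$ if $N$ is large. So the Jacobian from time $t$ to time $t+T$ is at least $c\exp(-\sum_u\varphi(w_u)-2c_1T)$. If the set contains a point for which the sum of $\psi$ is at least $\theta T$, its proportion in the ball is therefore at most $C\exp(\sum_ug(w_u)+3c_1T)$. Summing over the labels gives $Ce^{-c_1T}$.
\qed

\begin{lemma}\label{lem-close}
There is $c>0$ such that for every $R$ the following holds for large $N$. Suppose that $t-N,\ldots,t$ is a run of $z$ at $\Lambda_j$, that $s_{e_j}(t)\le R$, and that $s_i(t)\ge N$ for $i\in J_j$. Then there is $w\in W_j^\loc$ with $|w-\Phi_tz|\le e^{-cN}$ such that the disc
$$\{v~:~\Phi_tz\oplus v\in\Phi_tB_t(z,2r)\}$$
is $e^{-cN}$-close in the $C^1$ topology to a part of $\cP(w)$.
\end{lemma}

\proof
Set the coordinates $y_i$, $i\in J_j$, of $\Phi_tz$ equal to zero. This moves the point by at most $Ce^{-N}$. Since $\Phi_{-1}$ is Lipschitz, the backward orbit of the new point stays close to $U_j$ for $cN$ steps. Now (F2) gives a point $w$ within $e^{-cN}$ of it whose backward orbit lies in $U_j'$. Its coordinate $y_{e_j}$ is positive because $s_{e_j}(t)\le R$, so $w\in W_j^\loc$.

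The backward orbits of $w$ and $\Phi_tz$ remain $e^{-cN}$-close for $N'=\lfloor c'N\rfloor$ steps, with $c'>0$ small. At time $t-N'$ the image of a ball of radius $cr$ around $z$ is a $1$-Lipschitz graph through $0$. Extend it to the $r_0$-ball by radial retraction. Its image after $N'$ steps contains that of $B_t(z,5r)$, so Lemma \ref{lem-plaque}(ii) gives the estimate in $C^0$. Both discs have bounded curvature, and interpolation gives the estimate in $C^1$.
\qed

\section{Stability of the cycle}\label{sec4}

In this section and the next we assume that the connections are non-degenerate. At a fixed node we write $e=e_j$ and $\lambda_i=\lambda_{ji}$. The norm on $\R^m$ is the maximum norm.

\begin{definition}
Let $t$ be good for $z$ at $\Lambda_j$, with depth $\sigma$, and put $s=s(t)$. It is \emph{$\beta$-admissible} if $(M_js)_i\ge\beta s_e$ for all $i\in J_j$. Let $t_1$ be the last time before the orbit leaves $U_j$. A \emph{$\theta$-regular passage} leads from $t$ to a good time $t'>t_1$ at $\Lambda_{j+1}$ such that
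\begin{itemize}
\item[(R1)] each of $\|s(t')-M_js\|$, $|t_1-t-s_e/\lambda_e|$ and $t'-t_1$ is at most $\theta s_e$;
\item[(R2)] the transverse $y_i$ are at most $1/\sigma$ from $t$ to $t_1$, and the orbit is within $1/\sigma$ of $X$ from $t_1$ to $t'$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem-conv}
Suppose that an orbit makes infinitely many successive regular passages. By (R2), (U2) and the invariance of $X$, it stays within $\delta$ of $X$ after a delay depending only on $\delta$, provided that all depths are large enough. If the depths tend to infinity, it converges to $X$.
\end{remark}

\begin{lemma}\label{lem-pass}
For all $\beta,\theta,\gamma>0$ there are $C,c$ with the following property. Let $t_0$ be good for $z_0$ and $\sigma_0\ge1$. Outside a proportion $Ce^{-c\sigma_0}$ of $B_{t_0}(z_0,2r)$, every $\beta$-admissible good time $t\ge t_0$ of depth at least $\sigma_0+\gamma(t-t_0)$ starts a $\theta$-regular passage.
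\end{lemma}

\proof
We may assume that $\sigma_0$ is large. Fix $t$ and $j$, and let $Z$ be the set of points for which $t$ is such a time at $\Lambda_j$ but starts no $\theta$-regular passage. Take $z\in Z$, with $s=s(t)$ and depth $\sigma\le s_e$. We show that $Z$ occupies a proportion at most $Ce^{-c\sigma}$ of $B=B_t(z,2r)$. The lemma then follows from Lemma \ref{lem-cover}(i) and summation over $t$. Note that $s(t)$ varies by $O(1)$ over $B$. Let $\theta_1>0$ be small compared with $\beta$ and $\theta$.

{\it The stay near $\Lambda_j$.} Apply Lemma \ref{lem-ld} with $\theta_1$ for all $T\ge\theta_1\sigma$ and $i\in I_j$. This discards a proportion $Ce^{-c\sigma}$ of $B$. For each remaining point of $Z\cap B$,
\begin{equation}\label{lin}
|s_i(t+T)-s_i+\lambda_iT|\le C\theta_1(T+\sigma),\qquad i\in I_j,
\end{equation}
as long as its orbit stays in $U_j$ with transverse coordinates of $s$ at least $N$. The constant in \eqref{lin} does not depend on $\theta_1$.

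Put $T_*=s_e/\lambda_e$. Since $y_e<1$ in $U_j$, \eqref{lin} forces $T\le(1+C\theta_1)T_*$. For transverse $i$ the affine function $s_i-\lambda_iT$ is at least $\sigma$ at $T=0$ and at least $\beta s_e$ at $T=T_*$. It is therefore at least $c(T+\sigma)$ in the whole range, with $c$ depending on $\beta$ but not on $\theta_1$. By \eqref{lin} the transverse coordinates of $s$ stay above $c\sigma$. Thus the orbit leaves $U_j$ before any of them reaches $N$, and by (U1) it leaves with $s_e(t_1)=O(1)$. Using \eqref{lin} again,
\begin{equation}\label{exit}
|t_1-t-T_*|\le C\theta_1s_e,\qquad\|s(t_1)-M_js\|\le C\theta_1s_e.
\end{equation}
In particular $s_i(t_1)\ge\beta s_e/2$ for $i\in J_j$. By Lemma \ref{lem-good}(i), the times $t,\ldots,t_1$ form a run.

{\it The connection.} Fix one of the at most $Cs_e$ possible values of $t_1$. Let $Z'$ be the set of remaining points of $Z\cap B$ with this value, and let $z'\in Z'$. Lemma \ref{lem-close} applies to $z'$ at time $t_1$, with $N$ proportional to $s_e$. It matches each $z''\in B_{t_1}(z',2r)$, in a bi-Lipschitz way, with a point $v$ of a plaque $\cP(w)$. The point $\Phi_{t_1}z''$ and the tangent plane there are within $e^{-c_1s_e}$ of $w''=w\oplus v$ and $E^u(w'')$. Here $c_1$ does not depend on $\theta_1$, and $w$ and $w''$ range over fixed compact subsets of $W_j$.

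Put $l=\lceil\theta_1s_e\rceil$, and suppose that $z''\in Z'$ has $\alpha(w'')\ge\nu^{-l}$. During the next $bl$ steps the errors grow by at most $e^{Cbl}$, so they remain below $e^{-c_1s_e/2}$ if $\theta_1$ is small. After $l$ steps the orbit of $w''$ stays in a compact subset of $U_{j+1}$. By \eqref{recover} and Lemma \ref{lem-good}(ii), the time $t'=t_1+bl$ is good for $z''$ at $\Lambda_{j+1}$. Moreover $\|s(t')-s(t_1)\|\le Cbl$. Together with \eqref{exit} this shows that the passage is $\theta$-regular, contrary to $z''\in Z$.

Hence $\alpha(w'')<\nu^{-l}$ for all $z''\in Z'\cap B_{t_1}(z',2r)$. By non-degeneracy these points occupy a proportion at most $C\nu^{-\kappa l}$ of that ball. Apply Lemma \ref{lem-cover}(i) and sum over $t_1$. The remaining points of $Z$ occupy a proportion at most $Cs_e\nu^{-\kappa l}\le Ce^{-c\sigma}$ of $B$.
\qed

Our first stability result allows positive transverse exponents, so it applies to cycles inside networks. Its hypothesis has the same form as the one for equilibria in \cite{gc19,op12}. A \emph{turn} consists of $p$ successive passages, starting at $\Lambda_1$.

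\begin{theorem}\label{th-fas}
Suppose that $\rho>1$ is a simple eigenvalue of $M$, larger than the moduli of the others. Suppose also that it has an eigenvector $\zeta$ with $(M_j\cdots M_1\zeta)_i>0$ for all $1\le j\le p$ and $i\in J_j$. Then $X$ is f.a.s. For a set of attracted points of positive measure, the ratio of the durations of consecutive turns tends to $\rho$.
\end{theorem}

\proof
Let $\cL$ be the linear form with $\cL M=\rho\cL$ and $\cL\zeta=1$. We call $\cL s$ the \emph{level} of $s$. Choose a norm $\|\cdot\|_*$ on $\ker\cL$ in which $M$ has norm less than $\rho$, and put
$$\cK=\{s~:~\|s-(\cL s)\zeta\|_*\le\varepsilon_0\cL s\}.$$
Take $\varepsilon_0$ small and then $\theta$ small. Consider a good time at $\Lambda_1$ with $s\in\cK$, followed by up to $p$ passages that are $\theta$-regular. By (R1) and the positivity hypothesis, all the good times reached are $\beta$-admissible and have depth at least $c\cL s$, for fixed $\beta,c>0$. A full turn lasts at most $C\cL s$, and ends with $s'\in\cK$ and $\cL s'\ge\frac12(1+\rho)\cL s$.

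The levels thus grow geometrically. Along any chain of such passages that starts at time $t_0$ with $s\in\cK$, the depth at time $t$ is at least $c\cL s+\gamma(t-t_0)$, for a fixed $\gamma>0$.

Choose $z_0\in U_1\cap Q_\varnothing$ with $s(z_0)=L\zeta+O(1)$ and $L$ large. This is possible because $\zeta$ is positive on $J_0=J_p$ and zero elsewhere. Let $D$ be the disc of radius $10r$ about $z_0$ parallel to $\hat E^u(z_0)$. Then $0$ is good for $z_0$. By (U1) and Lemma \ref{lem-good}(i), the time $1$ is good for every point of $B_0(z_0,2r)$, and $s(1)\in\cK$. By Lemma \ref{lem-pass}, outside a proportion $Ce^{-cL}$ of this ball the chain can be continued for ever. These points converge to $X$ by Remark \ref{rem-conv}. The same holds on nearby parallel discs, so $\ell(\cB(X))>0$ by Fubini's theorem.

Now apply Lemma \ref{lem-pass} with $\gamma/2$, with a sequence of values of $\theta$ tending to zero, and with $\sigma_0\to\infty$. For almost every point just constructed, the passages can be chosen so that their relative errors tend to zero. Then $s/\cL s\to\zeta$ at the starts of the turns, and the ratio of successive levels tends to $\rho$. By (R1) the duration of a turn is asymptotic to a constant multiple of its level.
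\qed

To state the criterion we measure the basin in thin layers along the connections. Let $K$ be a compact subset of $S_0$ of positive volume in $P_0$, for instance a small neighbourhood in $P_0$ of a point of $W_0$. Put
$$K_\varepsilon=K\times(0,\varepsilon)^{J_0},\qquad
\Pi(\delta,t,\varepsilon)=\frac{\ell\big(K_\varepsilon\cap\Phi_{-t}\cB_\delta(X)\big)}{\ell(K_\varepsilon)}.$$
So $\Pi$ is the proportion of the layer that stays within $\delta$ of $X$ from time $t$ on and converges to $X$. The numbering of the nodes is arbitrary, so this covers all connections.

\begin{theorem}\label{th-crit}
Suppose that $\lambda_{ji}<0$ for all $j$ and all transverse $i$, and that $X$ lies in no hyperplane $y_i=0$.
\begin{itemize}
\item[(i)] If $\rho>1$, then for every $\delta>0$ and all large $t$ we have $\Pi(\delta,t,\varepsilon)\ge1-C\varepsilon^c$ for small $\varepsilon$. In particular, $X$ is f.a.s.
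\item[(ii)] If $\rho<1$, then $\limsup_{\varepsilon\to0}\Pi(\delta,t,\varepsilon)\le C\delta^c$, with $C$ and $c$ independent of $\delta$ and $t$.
\item[(iii)] If $\rho<1$ and the connections are transversal, then $\ell(\cB(X))=0$.
\end{itemize}
\end{theorem}

Part (iii) requires one more lemma.

\begin{lemma}\label{lem-trans}
Suppose that the connections are transversal. Let $Z\subset\cB(X)$ be an invariant measurable set of positive measure, and let $\delta$ be small. Then some disc $D$ contains a subset of $Z\cap\cB_\delta(X)$ of positive volume, each point of which has arbitrarily long runs at every node and good times of arbitrarily large depth.
\end{lemma}

\proof
Let $Y_j$ be the compact set of $w\in W_j^\loc\cap\overline{U_j}$ with $\Phi_1w\notin U_j$. Every stay of an interior orbit in $U_j$ ends, by (A3). Suppose that the orbit is within $\delta$ of $X$ and that the stay is long. By compactness its last point is close to some $w\in Y_j$. If the stay is a run, the tangent plane there is close to $E^u(w)$. Near $Y_j$ the cycle lies in $P_j$, so $y_i\le\delta$ for $i\in J_j$ at this last point.

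Since $\alpha$ is bounded below on $Y_j$, \eqref{recover} and Lemma \ref{lem-good}(ii) apply with a fixed $l$. So a long run at $\Lambda_j$ is followed, $bl$ steps later, by a good time at $\Lambda_{j+1}$ of depth at least $\log(1/\delta)-C$. By (U1) this starts a run of length at least $c\log(1/\delta)-C$. For small $\delta$ the process continues for ever. On an orbit that converges to $X$ the depths and lengths tend to infinity.

It remains to start the process. An orbit in $Z\cap Q_\varnothing$ accumulates on a node, so it has arbitrarily long stays in some $U_j$. As above, it then enters the open set
$$\{z\in U_{j+1}\cap Q_\varnothing~:~s_i>\log(1/\delta)-C\hbox{ for }i\in J_j\}$$
at arbitrarily late times. Hence one of these sets meets $Z\cap\cB_\delta(X)$ in positive measure. Foliate a small part of it by parallel horizontal discs, extended to radius $10r$ so that the time $0$ is good, and apply Fubini's theorem.
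\qed

\noindent{\bf Proof of Theorem \ref{th-crit}: }
The matrices $M_j$ are non-negative, and the column $e_j$ of $M_j$ is positive on $J_j$. Hence every good time is $\beta$-admissible for a fixed $\beta>0$. Since $\bigcap_jJ_j=\varnothing$, each index in $I_1$ becomes expanding at some node during a turn. So the entries of $M$ are positive in $J_p\times I_1$ and zero elsewhere. By the Perron--Frobenius theorem $\rho$ is a simple dominant eigenvalue, and its eigenvector satisfies the positivity hypothesis of Theorem \ref{th-fas}. We define $\cL$ as before. In $U_1$ the level $\cL s$ is comparable to $\max_is_i$.

Let $\theta<\beta/2$. A $\theta$-regular passage lasts at most $Cs_e$ and ends with depth at least $\beta s_e/2$, while $s_e$ is at least the initial depth. Along a bounded number of such passages, starting at time $t_0$ with depth $\sigma$, the depth at time $t$ is therefore at least $c(\sigma+t-t_0)$. By Lemmas \ref{lem-good}(i) and \ref{lem-pass} we obtain, for each fixed $N$:
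\begin{itemize}
\item[($*$)] If $t_0$ is good for $z_0$ with depth $\sigma$, then outside a proportion $Ce^{-c\sigma}$ of $B_{t_0}(z_0,2r)$ every point makes $N$ successive $\theta$-regular passages from time $t_0+1$.
\end{itemize}

We also reduce estimates of $\Pi$ to estimates on discs. Fix $t_K$ with $\Phi_{t_K}K\subset U_1$. Then $\Phi_{t_K}K_\varepsilon$ lies in $U_1$ and has $s_i\ge\log(1/\varepsilon)-C$ for $i\in J_0$. Cover it by the cubes that it meets in a fixed fine grid in logarithmic coordinates. These have total measure at most $C\ell(K_\varepsilon)$, and on each of them the density $\prod_iy_i$ of $\ell$ is constant up to a bounded factor. Slice each cube by parallel horizontal planes. A slice that meets the set at $z_0$ lies in the ball $B_0(z_0,2r)$ of a disc for which $0$ is good for $z_0$. So a bound on the proportion of a set in all these balls gives the same bound in $K_\varepsilon$, up to a factor depending on $K$.

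(i) By the Perron--Frobenius theorem there is $N_0$ such that, for small $\theta$, any $N_0$ regular turns end with $s\in\cK$. From then on the proof of Theorem \ref{th-fas} applies. Along the whole chain the depth at time $t$ is at least $c\log(1/\varepsilon)+\gamma t$. By Lemma \ref{lem-pass} the chain is infinite outside a proportion $C\varepsilon^c$ of each ball, and Remark \ref{rem-conv} gives the claim.

(ii) It suffices to prove the following for some $c_0>0$ and all small $\delta$.
\begin{itemize}
\item[($**$)] Let $t_0$ be good for $z_0$ with depth $\sigma$. The set $Z$ of points of $B=B_{t_0}(z_0,2r)$ that are within $\delta$ of $X$ at all times $t\ge t_0+c_0\sigma$ occupies a proportion at most $C(\delta^c+e^{-c\sigma})$ of $B$.
\end{itemize}
A $\theta$-regular turn leads from $s$ to $s'$ with $\|s'-Ms\|\le C\theta\cL s$. For small $\theta$ it follows that $\cL s'\le\rho_1\cL s$ with $\rho_1<1$, and that the final depth is at least $\beta_1\cL s'$ with $\beta_1>0$. Call a good time $t\ge t_0+c_0\sigma$ at $\Lambda_1$ \emph{balanced} if its depth is at least $\beta_1$ times its level. A regular passage from $t_0+1$ lasts at least $c_0\sigma$ if $c_0$ is small. So by ($*$) with $N=2p$, all points of $B$ outside a proportion $Ce^{-c\sigma}$ have a balanced time.

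For an integer $l$ let $Z_l$ be the set of points of $Z$ for which the infimum of the levels of their balanced times lies in $[l,l+1)$. A point within $\delta$ of $X$ has some $y_i<\delta$. Hence $Z_l$ is empty unless $l\ge c\log(1/\delta)$.

Each $z\in Z_l$ has a balanced time $t$ with level less than $l+1$ and depth at least $\beta_1l$. By ($*$), outside a proportion $Ce^{-cl}$ of $B_t(z,2r)$ every point makes a regular turn. It ends at a balanced time of level at most $\rho_1(l+C)<l$, so that point is not in $Z_l$. By Lemma \ref{lem-cover}(i), $Z_l$ occupies a proportion at most $Ce^{-cl}$ of $B$. Summing over $l$ proves ($**$).

(iii) Suppose that $\ell(\cB(X))>0$, and apply Lemma \ref{lem-trans} with $Z=\cB(X)$ and small $\delta$. Let $Z'\subset D$ be the resulting set of positive volume. Each $z\in Z'$ has good times of arbitrarily large depth, whose balls shrink to $z$ by Lemma \ref{lem-good}(iii). By ($**$), $Z'$ occupies at most half of $B_t(z,r)$ at these times, once the depth is large. This contradicts Lemma \ref{lem-cover}(ii).
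\qed

\begin{corollary}\label{cor-prod}
Suppose that each node has exactly one contracting index $c_j$ and no transverse ones. Then Theorem \ref{th-crit} holds with
$$\rho=\prod_{j=1}^p\frac{-\int G_{c_j}\,\rd\mu_j}{\int G_{e_j}\,\rd\mu_j}.$$
If the connections are transversal and $\rho\ne1$, then $X$ is f.a.s.\ if and only if $\rho>1$.
\end{corollary}

\section{Selection of connections}\label{sec5}

\begin{definition}
The cycle is \emph{non-arithmetic} if for each $j$ the integrals $\oint G_{e_j}\,\rd t$ over the closed orbits in $\Lambda_j$ generate a dense subgroup of $\R$.
\end{definition}

These integrals are the logarithms of the Floquet multipliers in the expanding direction. It is enough that two of them be incommensurable. If we add to $G_{e_j}$ a multiple of a bump function supported near one closed orbit, this holds for all but countably many multiples. By Theorem \ref{th-gen}, non-arithmetic cycles with non-degenerate connections are therefore $C^\infty$-dense among all cycles of hyperbolic attractors.

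\begin{lemma}\label{lem-dense}
Let $X$ be non-arithmetic, let $O\subset Q$ be an open set that meets $W_j$, and let $\eta>0$. There is $R$ such that for every $w\in W_j^\loc$ with $s_e(w)\ge R$ there is $v\in\cP(w)$, $|v|\le\eta$, for which the forward trajectory of $w\oplus v$ meets $O$.
\end{lemma}

\proof
In this proof time is continuous. We compare $\Phi$ on $P_j$ near $\Lambda_j$ with the flow $\Phi^0$ obtained by replacing $F(z),G(z)$ with $F(\bar z),G(\bar z)$. It has the same matrices $A^t$ over $\Lambda_j$, so Lemma \ref{lem-plaque}(iii) holds for it too. Its unstable set is $W^0=\Lambda_j\times\{y_e>0\}$. The two vector fields differ by $O(y_e)$. By (A3), a backward orbit of either flow in its local unstable set satisfies the hypothesis of Lemma \ref{lem-plaque}(iii) for the other, with $\varepsilon=O(y_e)$.

Replacing $O$ by a backward image, we may assume that it contains a point $w^*\in W_j^\loc$ with very small $y_e$. Lemma \ref{lem-plaque}(iii) for $\Phi^0$ gives a point $q^*\in W^0$ whose backward orbit follows that of $w^*$. The same lemma for $\Phi$ gives a continuous map $\Theta$ from a neighbourhood $O^0$ of $q^*$ in $W^0$ to $W_j$, with
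\begin{equation}\label{theta}
\rd_{\log}(\Phi_{-t}\Theta(q),\Phi^0_{-t}q)\le C\nu^{-t},\qquad t\ge0.
\end{equation}
By prescribing the unstable component we arrange that $\Theta(q^*)=w^*$. Shrink $O^0$ so that $\Theta(O^0)\subset O$.

On $W^0$ use $\log\hat y_e$ as a new time. The projection of $\Phi^0$ to $\Lambda_j$ then becomes a smooth time change $\Psi$ of the given flow, whose periods are the integrals $\oint G_e\,\rd t$. So (F3) applies to $\Psi$. Moreover, take two points of $W^0$ with the same $\hat y_e$ that lie over a small strong unstable disc of $\Psi$. Their backward $\Psi$-orbits converge exponentially, so the difference of the elapsed original times converges as well. After a small shift of one point along $\Phi^0$, their backward $\Phi^0$-orbits therefore approach each other in $\rd_{\log}$ at the unstable rate, which exceeds $\nu$.

Now let $\eta_1>0$ be small and $s_e(w)\ge R$. By Lemma \ref{lem-plaque}(iii) there is $q\in W^0$ with
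$$\rd_{\log}(\Phi^0_{-t}q,\Phi_{-t}w)\le Ce^{-R}\nu^{-t}.$$
If $R$ is large, (F3) and the previous paragraph give $q'\in W^0$ and $T\ge cR$ with
$$\rd_{\log}(\Phi^0_{-t}q',\Phi^0_{-t}q)\le\eta_1\nu^{-t},\qquad\Phi^0_Tq'\in O^0.$$
Put $w'=\Phi_{-T}\Theta(\Phi_T^0q')$, so that $\Phi_Tw'\in O$. By \eqref{theta} and the last two estimates,
$$\rd_{\log}(\Phi_{-t}w',\Phi_{-t}w)\le(C\nu^{-T}+\eta_1+Ce^{-R})\nu^{-t}\le2\eta_1\nu^{-t}.$$
Write $w'=w\oplus v$. The $\R^{J_j}$-component of $v$ is free, and we choose it so that the same component of $h_w^{-t}(v)$ tends to zero. Then $|h_w^{-t}(v)|\le C\eta_1\nu^{-t}$. For small $\eta_1$ we get $|v|\le\eta$, and $v\in\cP(w)$ by Lemma \ref{lem-plaque}(i).
\qed

\begin{theorem}\label{th-sel}
Let $X$ be non-arithmetic. Then Theorems \ref{th-fas} and \ref{th-crit}(i) remain true if only the points with $\omega$-limit set equal to $X$ are counted as attracted. If the connections are transversal, then $\omega(z)=X$ for almost every $z\in\cB(X)$.
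\end{theorem}

\proof
The attracted points constructed in the proofs of those theorems have arbitrarily long runs at every node. So do the points given by Lemma \ref{lem-trans}, applied to $\{z\in\cB(X):\omega(z)\ne X\}$ if this set has positive measure. It therefore suffices to show that, on any disc $D$, almost every point of $\cB(X)$ with this property has $\omega(z)=X$.

Fix an open set $O$ that meets $W_j$, and a time $t_2$. Let $Z$ be the set of such points whose trajectories avoid $O$ after $t_2$. Take a large $R$ as in Lemma \ref{lem-dense}, with $\eta$ much smaller than $r$.

Let $z\in Z$. By Lemma \ref{lem-good}(i) each run continues until the orbit leaves $U_j$. As $z$ converges to $X$, the last points of longer and longer runs at $\Lambda_j$ accumulate on a fixed compact subset of $W_j$. In each of these runs let $t$ be the last time with $s_e(t)\ge R+1$. It precedes the end of the run by a bounded number of steps, so $s_i(t)\to\infty$ for $i\in J_j$. By Lemma \ref{lem-close}, the image of $B_t(z,r)$ is arbitrarily close to a part of the plaque of a point $w$ in the compact set $\{w\in W_j^\loc:R\le s_e(w)\le R+C\}$.

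The points whose forward trajectories meet $O$ form an open set. By Lemma \ref{lem-dense}, the continuity of the plaques and compactness, this set contains a ball of fixed radius about some $w\oplus v$ with $v\in\cP(w)$ and $|v|\le2\eta$. So a fixed positive proportion of $B_t(z,r)$ visits $O$ after time $t$ and is not in $Z$. By Lemmas \ref{lem-good}(iii) and \ref{lem-cover}(ii), $\vol Z=0$.

Let $O$ range over a countable base and $t_2$ over the integers. Almost every point in question then has $\omega(z)\supset W_j$ for all $j$. Finally, $\overline{W_j}\supset\Lambda_j$, because the unstable manifold of each point of $\Lambda_j$ extends into $y_{e_j}>0$.
\qed

\begin{corollary}\label{cor-mil}
A non-arithmetic cycle that satisfies the hypotheses of Theorem \ref{th-fas} or Theorem \ref{th-crit}(i) is a Milnor attractor. If its connections are transversal, it is a minimal one.
\end{corollary}

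\section{Example: a cycle coupled to a chaotic oscillator}\label{sec6}

Let $\dot x=f(x)$ have a hyperbolic attractor $\Lambda$ with $k=1$ and SRB measure $\mu$, for instance a suspended Plykin attractor in $\R^3$. Let $g_+$ and $g_-$ be smooth positive functions with $g_+<1$. We couple this oscillator to the cycle of Guckenheimer and Holmes \cite{gh88}:
\begin{equation}\label{ex}
\dot x=f(x),\qquad\dot y_i=y_i\big(1-|y|^2+g_+(x)y_{i-1}^2-g_-(x)y_{i+1}^2\big),\quad i\in\Z/3\Z.
\end{equation}
The node $\Lambda_j$ is the product of $\Lambda$ with the $j$-th unit vector. Its expanding index is $j+1$, with rate $g_+$, and its contracting index is $j-1$, with rate $-g_-$. On trajectories in $P_j$ over $\Lambda$, the norm $|y|$ stays bounded away from zero and infinity, and
$$\frac{\rd}{\rd t}\log\frac{y_{j+1}}{y_j}=g_+y_j^2+g_-y_{j+1}^2>0.$$
So (H1)--(H3) hold, and
$$\rho=\Big(\int g_-\,\rd\mu\Big/\int g_+\,\rd\mu\Big)^3.$$
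The connections are transversal, because $E^u$ and $E^{cs}$ project to the unstable and weak stable bundles of $\Lambda$.

Choose $g_-<g_+$ near one closed orbit of $\Lambda$, and $g_-$ so large elsewhere that $\rho>1$. Now add arbitrary $C^1$-small terms to $F$ and $G$, in particular a feedback of $y$ on $x$. The cycle persists and stays transversal. The SRB measures vary continuously, so $\rho>1$. The three copies of the closed orbit persist too, and their product of ratios is less than one. Criteria that use all invariant measures are thus inconclusive, but the cycle is f.a.s.\ by Corollary \ref{cor-prod}. If it is non-arithmetic, it is a minimal Milnor attractor. With the roles of the two inequalities exchanged, the basin is a null set although the closed orbits favour attraction.

To obtain tangencies, use a flow box as in the proof of Theorem \ref{th-gen}. Insert a diffeomorphism of the cross section that is supported near one point of $W_j$ and turns a short piece of the unstable curve through the angle $\pi$. The curve then crosses the weak stable manifolds of $\Lambda_{j+1}$ in both directions, so $\alpha$ has a zero for this system and for all nearby ones. The value of $\rho$ is unchanged. By Theorems \ref{th-gen} and \ref{th-crit} it still decides between the alternatives (i) and (ii), for almost every member of a family through this system.

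\section{Conclusion}\label{sec7}

For typical robust cycles between hyperbolic attractors of a common unstable dimension, we have shown that (i) stability is governed by the transition matrix of the SRB exponents, and (ii) typical attracted trajectories use the whole continuum of connections. Neither result needs a skew product structure or the absence of tangencies.

Several cases are not covered. When $\rho<1$ and there are tangencies, we have shown that the $\delta$-basin has vanishing density, but not that it has measure zero. With positive transverse exponents we have only a sufficient condition for stability. We have not treated the resonant case $\rho=1$, nor nodes that are not uniformly hyperbolic, such as the Lorenz and R\"ossler attractors used in numerical studies. Cycles that contain both equilibria and chaotic nodes, as in \cite{afrs,ar98}, need a separate analysis, because a passage near an equilibrium collapses the unstable discs.

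\end{document}
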